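# Random initial conditions in spatial fluid limits, and how long they last

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a population on $\mathbb Z^d$, founded by one individual, whose members migrate between sites and compete within them. Each site has carrying capacity $K$. Without space, such a population follows its fluid limit from a random initial condition, given by one martingale limit. We show that in space this variable is replaced by a random function, the family of additive martingale limits of a branching random walk. The density is uniformly close to a field of travelling waves, each shifted by one value of this function. This description holds until time $(\log K)^2$ and no longer, up to powers of $\log\log K$. To the same precision, the population follows a single, randomly started solution of the fluid equation until time $(\log K)^{3/2}$. Beyond that time no solution approximates it, whatever its initial condition.

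*Keywords:* birth-death process, carrying capacity, fluid approximation, branching random walk, Fisher–KPP equation.

## 1. Introduction

A standard model of regulated growth is the birth and death process with per capita birth rate $\lambda-rg_1(z/K)$ and death rate $\mu+rg_2(z/K)$. Here $z$ is the population size, $r=\lambda-\mu>0$, and $K$ is the carrying capacity. By the theorem of Kurtz [12], the density $z/K$ converges on bounded time intervals to a solution of $\dot u=f(u)$, where $f(u)=ru(1-g(u))$ and $g=g_1+g_2$. For a single founder this limit is zero.

Kendall [11] and Whittle [22] proposed to treat the early phase as a branching process and the later phase as deterministic. Barbour, Chigansky and Klebaner [2] proved that, from time $r^{-1}\log K$, the density follows the fluid limit with a random initial condition. That condition is an explicit function of the martingale limit $W$ of the linear process. Multitype versions, discrete time versions, sharper estimates and numerical methods are given in [1, 3, 4, 10, 19]. In these works, the effect of the early phase is summarized by one random time shift.

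Invasions, however, take place in space, and the relation between their stochastic and deterministic descriptions has been a concern at least since Mollison [18]. Place a copy of the above process at each site of $\mathbb Z^d$, and let each individual jump from $x$ to $x+y$ at rate $a(y)$. Write $Z_t(x)$ for the number of individuals at $x$, and $\bar Z=Z/K$. The fluid limit is now the lattice Fisher–KPP equation

$$\dot u_t(x)=\Delta u_t(x)+f(u_t(x)),\qquad \Delta u(x):=\sum_y a(y)\{u(x+y)-u(x)\}.\tag{1.1}$$

The division into two phases is no longer available. The population is always small at the edge of its range, and the individuals there determine its further spread. It is therefore not clear whether the randomness can be put into an initial condition at all.

In this paper we show that it can, but only for a limited time, and we find that time. Theorem 1 gives an explicit approximation to $\bar Z$, uniform over the lattice, until about time $(\log K)^2$. Theorem 2 shows that one solution of (1.1), with a random initial condition, approximates $\bar Z$ until about time $(\log K)^{3/2}$, and that no solution does so for longer. Both exponents are sharp in every dimension.

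Earlier work on such models has mostly concerned survival and spreading at fixed $K$; see Maillard and Penington [15] and Maillard, Raoul and Tourniaire [16]. Brunet and Derrida [9] predicted that the asymptotic speed falls short of the deterministic one by order $(\log K)^{-2}$. This was proved for related models in [5, 20], and $(\log K)^2$ appears as a relaxation time in [6]. Our negative result at time $(\log K)^2$ is an instance of their mechanism. For processes without competition, the role of martingale limits goes back to Biggins [7, 8] for local population sizes, and to Lalley and Sellke [13] for extreme positions. We have not found the approximation of Theorem 1, or the time scale $(\log K)^{3/2}$, in the literature.

## 2. The main results

Let $\lambda>\mu\ge0$, and let $Z$ start with one individual at the origin. We assume that

1. $a$ is symmetric, and its support is finite and generates $\mathbb Z^d$;
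2. $g_1,g_2$ are non-decreasing and locally Lipschitz, $g_1(0)=g_2(0)=0$, and $rg_1\le\lambda$;
3. $g(u)<1$ for $u<1$, and $g(u)>1$ for $u>1$.

Let $Y$ be the linear process, obtained by taking $g_1=g_2=0$. Let $S$ be the event that $Y$ survives, so that $\mathbb P(S)=1-\mu/\lambda$, and put $n_t(x):=\mathbb EY_t(x)$.

We realize $Z$ as the set of red individuals in $Y$. The founder is red. At a site with $z$ red individuals, each of them turns white at rate $rg_2(z/K)$, and a child of one of them is white with probability $rg_1(z/K)/\lambda$ and red otherwise. Children of white individuals are white. Thus $Z\le Y$, and $Y$ does not depend on $K$.

For $\theta\in\mathbb R^d$, define

$$\psi(\theta):=r+\sum_ya(y)(e^{\theta\cdot y}-1),\qquad \rho(\theta):=\psi(\theta)-\theta\cdot\nabla\psi(\theta),\qquad e_\theta(t,x):=e^{t\psi(\theta)-\theta\cdot x}.$$

The map $\nabla\psi$ is a bijection of $\mathbb R^d$, and $\Theta:=\{\theta:\rho(\theta)>0\}$ is a bounded neighbourhood of $0$. The additive martingales of $Y$ and their limits are

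$$W_t(\theta):=\sum_x\frac{Y_t(x)}{e_\theta(t,x)},\qquad W(\theta):=\lim_{t\to\infty}W_t(\theta).$$

Let $\Phi_t$ be the flow of (1.1) on bounded non-negative functions. For $\theta\in\Theta$ and $b\ge0$, put

$$\Psi_\theta(b):=\lim_{t\to\infty}\Phi_t\big(1\wedge b\,e_\theta(-t,\cdot)\big)(0).\tag{2.1}$$

By Lemma 4.1 below, $\Psi_\theta(b\,e_\theta(t,x))$ is a travelling wave solution of (1.1), normalized so that $\Psi_\theta(b)\sim b$ as $b\to0$. Our approximation is

$$w_t(x):=\Psi_\theta\Big(\frac{W(\theta)\,n_t(x)}K\Big),\qquad\text{where }\nabla\psi(\theta)=\frac xt,\tag{2.2}$$

with $w_t(x):=0$ if this $\theta$ is not in $\Theta$. Write $L:=\log K$, and $\|\cdot\|$ for the supremum norm on $\mathbb Z^d$. Limits are taken as $K\to\infty$.

**Theorem 1.** *Under assumptions 1–3, the following hold in probability.*

*(a) If $T\le L^2/(\log L)^{11}$, then*
$$\max_{t\in\mathbb N,\ 1\le t\le T}\|\bar Z_t-w_t\|\to0.$$

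*(b) If $t=\lfloor L^2(\log L)^3\rfloor$, then $\|\bar Z_t-w_t\|\to\mathbf 1_S$.*

*(c) Fix $\theta\in\Theta$. Let $x_K-t_K\nabla\psi(\theta)$ be bounded and $n_{t_K}(x_K)/K\to1$. Then, locally uniformly in $(h,y)\in\mathbb R\times\mathbb Z^d$,*
$$\bar Z_{t_K+h}(x_K+y)\to\Psi_\theta\big(W(\theta)\,e_\theta(h,y)\big).$$

**Theorem 2.** *Under assumptions 1–3, the following hold.*

*(a) Let $s_0:=L/(3r)$ and $T\le L^{3/2}/(\log L)^2$. Then, in probability,*
$$\sup_{s_0\le t\le T}\big\|\bar Z_t-\Phi_{t-s_0}(Y_{s_0}/K)\big\|\to0.$$

*(b) Let $0\le s=O(L)$, $T/L^{3/2}\to\infty$ and $\delta>0$. There are events $S_K\subset S$, with $\mathbb P(S\setminus S_K)\to0$, on which every bounded non-negative solution $u$ of (1.1) on $[s,T]$ satisfies*
$$\sup_{s\le t\le T}\|\bar Z_t-u_t\|>1-\delta.$$

**Remark.**

**(1)** The assumptions cover the logistic model $g_1=0$, $g_2(u)=u$. For $\mu>0$, after rescaling $K$, they also cover the Ricker, Beverton–Holt and Hassell models listed in [2]. Monotonicity of $g$, which is not needed in [2], is essential to our proofs.

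**(2)** For $\theta=0$, we have $\Psi_0(b)=G_0^{-1}(\log b)$, where
$$G_0(u)=\log u+\int_0^u\frac{g(z)\,dz}{z(1-g(z))}.$$
Thus the limit in Theorem 1(c) at the origin is the one found in [2]. It is reached later, at time $t_K=r^{-1}(L+\frac d2\log L)+O(1)$.

**(3)** An observer moving with velocity $\nabla\psi(\theta)$ meets a wave shifted in time by $\log W(\theta)/\psi(\theta)$. These shifts do not come from a common translation of space and time. That would give $W(\theta)=e_\theta(\tau,y)$ for some random $(\tau,y)$, which is excluded by (3.7) below.

**(4)** In Theorem 2(b), the solution may be chosen with knowledge of the whole path of $Z$. Even so, its error is asymptotically as large as that of the zero solution.

**(5)** We have not optimized the powers of $\log L$. Between integer times, Theorem 1(a) is complemented by Lemma 4.4.

## 3. A preview: the linear process

Both time scales can be seen in the behaviour of $Y$. Below, $c$ and $C$ are positive constants, which may change from line to line. They do not depend on $K$ or on $\theta\in\Theta$.

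Let $P_t:=e^{t(\Delta+r)}$, so that $n_t=P_t\mathbf 1_0$. The function $q^\theta_t:=n_t/e_\theta(t,\cdot)$ is the distribution at time $t$ of the random walk with jump rates $a(y)e^{\theta\cdot y}$. Its mean is $t\nabla\psi(\theta)$, and

$$\frac{P_{t-s}v(x)}{e_\theta(t,x)}=\sum_yq^\theta_{t-s}(x-y)\frac{v(y)}{e_\theta(s,y)}.\tag{3.1}$$

Put $\nu_t(\theta):=\{(2\pi t)^d\det\nabla^2\psi(\theta)\}^{-1/2}$. The local central limit theorem and Bernstein's inequality give, uniformly in $\theta\in\Theta$,

$$\begin{aligned}&q_t^\theta(x)\sim\nu_t(\theta)\quad\text{if }t\to\infty\text{ and }|x-t\nabla\psi(\theta)|=o(\sqrt t),\\&\sum_{|x-t\nabla\psi(\theta)|>R}q^\theta_t(x)\le Ce^{-c\min(R,R^2/t)}.\end{aligned}\tag{3.2}$$

In particular, if $x-t\nabla\psi(\theta)$ is bounded and $t$ is large, then

$$\log e_\theta(t,x)=t\rho(\theta)+O(1),\qquad\log n_t(x)=t\rho(\theta)-\tfrac d2\log t+O(1).\tag{3.3}$$

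For $\theta\neq0$ and $q>0$, the derivative of $\rho(q\theta)$ is $-q\,\theta^\top\nabla^2\psi(q\theta)\theta<0$. Hence $\Theta$ is star-shaped, and $\rho((1-\eta)\theta_*)\asymp\eta$ for $\theta_*\in\partial\Theta$ and $0<\eta\le1$.

For $\theta\in\Theta$, write $\rho=\rho(\theta)$ and $p=p(\theta):=1+c_0\rho$. The constant $c_0$ is chosen so small that $p\le5/4$, and that $\rho/2\le\rho(q\theta)\le2\rho$ for $1/p\le q\le p$. Then

$$\begin{aligned}\kappa&:=p\psi(\theta)-\psi(p\theta)=p\int_1^p\rho(q\theta)q^{-2}dq\ \ge\ c\rho^2,\\ \kappa'&:=p\psi(\theta/p)-\psi(\theta)=\int_1^p\rho(\theta/q)\,dq\ \in\ [c\rho^2,\,2(p-1)\rho].\end{aligned}\tag{3.4}$$

Direct calculation gives

$$P_{t-s}\big(e_\theta(s,\cdot)^p\big)=e^{-\kappa(t-s)}e_\theta(t,\cdot)^p.\tag{3.5}$$

We shall use the elementary inequality

$$|z+j|^p\le|z|^p+p|z|^{p-1}\operatorname{sgn}(z)\,j+2|j|^p,\qquad1<p\le2.\tag{3.6}$$

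The following is the $L^p$ estimate of Biggins [8], with its dependence on $\theta$ made explicit.

**Proposition 3.1.** *For $\theta\in\Theta$ and $s\geq0$, we have $\mathbb E|W(\theta)-W_s(\theta)|^p\le C\rho^{-2}e^{-\kappa s}$.*

*Proof.* Each individual at $x$ causes jumps of $W_t(\theta)$ at a bounded rate, of size at most $C/e_\theta(t,x)$. By (3.6) and the martingale property,
$$\mathbb E|W_t(\theta)-W_s(\theta)|^p\le C\int_s^t\sum_x\frac{n_h(x)}{e_\theta(h,x)^p}\,dh=C\int_s^te^{-\kappa h}dh.$$
Now apply Fatou's lemma and (3.4). ∎

We also need one result of Madaule [14, Theorem 1.1]. Fix $\theta_*\in\partial\Theta$, and give an individual at $x$ at integer time $t$ the position $t\psi(\theta_*)-\theta_*\cdot x$. This defines a real branching random walk in the boundary case, with all exponential moments finite. Madaule's theorem states that

$$\eta^{-1}W((1-\eta)\theta_*)\to D\quad\text{in probability as }\eta\downarrow0,\qquad0<D<\infty\text{ a.s. on }S.\tag{3.7}$$

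Here $D$ is a multiple of the limit of the derivative martingale.

The exponents can now be explained informally. By (3.3), the front at time $t$ involves those $\theta$ with $\rho(\theta)\approx L/t$. By Proposition 3.1, $W(\theta)$ is determined by about time $\rho^{-2}=(t/L)^2$. This is much earlier than $t$ when $t\ll L^2$, and much earlier than $L$ when $t\ll L^{3/2}$. An initial condition that worked for longer would have to reproduce $W$ through its Laplace transform, within distance $L^{-1/2}$ of $\partial\Theta$. But Laplace transforms are log-convex, whereas $W$ vanishes linearly there.

## 4. Proof of Theorem 1

To find $\bar Z_t(x)$ near the front, we run the flow from the state at a time $s$ slightly larger than $\rho^{-2}$. A weighted $\ell^p$ estimate shows that the noise after time $s$ is negligible. A deterministic argument shows that the flow depends on its starting state only through one weighted sum, and this sum is close to $W(\theta)/K$. Sites ahead of the front and behind it are treated by simpler means.

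Put $\ell:=(\log L)^2$, so that $e^{-c\ell}$ is smaller than every power of $1/L$. We write *whp* for "with probability tending to one".

We replace $g_i(u)$ by $g_i(u\wedge3)$. Lemma 4.4 shows that the modified process whp satisfies $\bar Z\le2$ until time $L^3$, so the change affects neither theorem. All per capita rates are now bounded, and $g(u)\le C(1\wedge u)$.

We need three properties of the flow. First, since $g$ is non-decreasing, $f(\gamma u+m)\le\gamma f(u)+rm$ for $\gamma\ge1$ and $u,m\ge0$. For non-negative $v,v',v''$, the comparison principle therefore gives

$$v\le\gamma v'+v''\quad\Longrightarrow\quad\Phi_tv\le\gamma\Phi_tv'+P_tv''.\tag{4.1}$$

In particular, $\Phi_tv\le P_tv$ and $|\Phi_tv-\Phi_tv'|\le P_t|v-v'|$.

Second, $ug(u)\le Cu^p$. By Duhamel's formula and (3.5), if $0\le v\le M e_\theta(s,\cdot)$ and $\theta\in\Theta$, then

$$0\le P_{t-s}v-\Phi_{t-s}v\le C\rho^{-2}\big(Me_\theta(t,\cdot)\big)^p.\tag{4.2}$$

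Third, there is the classical hair trigger effect (see [21]): for each $\delta\in(0,1)$ there is an $H(\delta)$ such that

$$\Phi_h(\delta\mathbf 1_0)(0)\ge1-\delta\qquad\text{for all }h\ge H(\delta).\tag{4.3}$$

We recall the reason. Let $\phi$ be the principal Dirichlet eigenfunction of $\Delta$ on a large finite connected set. For $\varepsilon$ up to some $\varepsilon_0$, the function $\varepsilon\phi$ is a strict subsolution on that set. The solution starting from it increases to a positive stationary solution, at most $1$. By raising $\varepsilon$ continuously, we see that this solution lies above every translate of $\varepsilon_0\phi$. It thus has a positive infimum, and so equals $1$. Finally, $\Phi_1(\delta\mathbf 1_0)\ge\varepsilon\phi$ for small $\varepsilon$.

### 4.1. The travelling waves

Lattice waves are well known to exist [23]. We need estimates that remain valid as $\theta$ approaches $\partial\Theta$.

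**Lemma 4.1.** *For $\theta\in\Theta$, the limit (2.1) exists, and $\Psi_\theta(b\,e_\theta(t,x))$ solves (1.1). The function $\Psi_\theta$ is non-decreasing and 1-Lipschitz, and $\Psi_\theta(\gamma b)\le\gamma\Psi_\theta(b)$ for $\gamma\ge1$. Moreover:*

*(a) $b-C\rho^{-2}b^p\le\Psi_\theta(b)\le1\wedge b$;*

*(b) for each $\delta\in(0,1)$ there is a $C_\delta$, independent of $\theta$, such that $\Psi_\theta(b)\ge\delta$ implies $\Psi_\theta(C_\delta b)\ge1-\delta$;*

*(c) $\Psi_\theta(C/\rho)\ge c$ and $\mathbb P(W(\theta)\ge c\rho)\ge c$.*

*In particular, $\Psi_\theta(b)\to1$ uniformly as $b\rho(\theta)\to\infty$.*

*Proof.* Since $1\wedge be_\theta$ is a supersolution, the expression in (2.1) is non-increasing in $t$. By translation invariance, $\Phi_{t-s}(1\wedge be_\theta(s,\cdot))(x)$ tends to $\Psi_\theta(be_\theta(t,x))$ as $s\to-\infty$, so this limit is a solution. Monotonicity and $\Psi_\theta(\gamma b)\le\gamma\Psi_\theta(b)$ follow from (4.1). Together with $\Psi_\theta(b)\le b$, they imply the Lipschitz property.

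Part (a) follows from (4.2), (3.5) and $1\wedge z\ge z-z^p$. Part (b) follows by applying (4.3) to the wave, with $C_\delta=\exp\{H(\delta)\sup_\Theta\psi\}$.

For (c), we refine the usual subsolution made from two exponentials. On functions of $z=\log e_\theta(t,x)-1$, the operator $\mathcal N:=\Delta+r-\partial_t$ satisfies
$$\mathcal Ne^{qz}=\{\psi(q\theta)-q\psi(\theta)\}e^{qz}.$$
The coefficient for $q=3/2$ is positive on $\partial\Theta$, by the integral formula in (3.4). It therefore exceeds some $c>0$ whenever $\rho\le\rho_0$, for a small $\rho_0$.

Let $R:=\sup\{|\theta\cdot y|:\theta\in\Theta,\ a(y)>0\}$ and $\eta:=p-1$. Put $B:=e^{-(1+R)/2}$ if $\rho\le\rho_0$, and $B:=0$ otherwise. Define
$$\varphi_0(z):=\frac{e^z-e^{pz}}\eta+Be^{3z/2}\ \le\ e^z(-z+Be^{z/2}).$$
In both cases, $\mathcal N\varphi_0\ge ce^{3z/2}$ for $z\le1$. Also $\varphi_0\le0$ on $[1,1+R]$.

Let $\varphi$ equal $\varphi_0^+$ for $z\le1$, and $0$ for $z>1$. Then $\mathcal N\varphi\ge ce^{3z/2}$ where $\varphi>0$, and $\mathcal N\varphi\ge0$ almost everywhere else. For $z\le1$, we have $\varphi^2\le(1+|z|)^2e^{2z}\le Ce^{3z/2}$.

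Hence, for a small constant $\varepsilon$, the function $\varepsilon\varphi$ is a subsolution both of (1.1) and of

$$\dot\omega=\Delta\omega+r\omega-\lambda\omega^2.\tag{4.4}$$

Put $b:=\varepsilon/(e\eta)\asymp1/\rho$. We have $\varepsilon\varphi\le\frac12\wedge be_\theta$ and $\varphi(-1)\ge1/4$. Comparison in (2.1) gives $\Psi_\theta(b)\ge\varepsilon/4$.

As in McKean [17], the function $\omega_t(x)=1-\mathbb E\exp\{-\sum_yY_t(y)F(x+y)\}$ solves (4.4), with $\omega_0=1-e^{-F}$. Take $F=2b\,e_{-\theta}(-T,\cdot)$. Since $1-e^{-2z}\ge\frac12\wedge z$, comparison with the subsolution for $-\theta$ gives
$$\mathbb E\big(1-e^{-2bW_T(\theta)}\big)=\omega_T(0)\ge\varepsilon/4.$$
Letting $T\to\infty$, we obtain $\mathbb P(2bW(\theta)\ge\varepsilon/8)\ge\varepsilon/8$. ∎

On $S$, whp there are at least $\ell$ individuals of $Y$ at time $\log L$, all within distance $C\log L$ of the origin. By the branching property, $W(\theta)$ is then at least $L^{-C}$ times the maximum of $\lfloor\ell\rfloor$ independent copies of itself. By (c), these copies are all below $c\rho$ with probability at most $e^{-c\ell}$. Hence, for any deterministic set $\Theta_K\subset\Theta$ with $L^{O(1)}$ elements,

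$$\text{whp on }S,\qquad W(\theta)\ge e^{-\ell/4}\rho(\theta)\quad\text{for all }\theta\in\Theta_K.\tag{4.5}$$

### 4.2. The flow from localized initial conditions

**Lemma 4.2.** *Let $\theta\in\Theta$, $t\le L^2$, $\rho^2t\ge\ell^5$ and $0\le s\le t/\ell$, and let $x-t\nabla\psi(\theta)$ be bounded. Let $v\ge0$ vanish outside $\{y:|y-s\nabla\psi(\theta)|\le\sqrt{t/\ell}\}$, and put $M:=\sum_yv(y)/e_\theta(s,y)$. Then, uniformly in all these quantities,*
$$1\wedge\Phi_{t-s}v(x)-\Psi_\theta(Mn_t(x))\to0.$$

*Proof.* Suppose first that $Me_\theta(t,x)\le e^{3\ell}$. Put
$$\tau:=\ell^2/\rho^2\le t/\ell^3,\qquad t':=t-\tau,\qquad b:=M\nu_t(\theta)\le M.$$
We compare $u':=\Phi_{t'-s}v$ with $w':=\Psi_\theta(be_\theta(t',\cdot))$. Both are bounded by $Me_\theta(t',\cdot)$.

Let $\Lambda:=\{y:|x-y-\tau\nabla\psi(\theta)|\le\ell\sqrt\tau\}$. If $y\in\Lambda$ and $v(y')>0$, then $|y-y'-(t'-s)\nabla\psi(\theta)|=o(\sqrt t)$. By (3.1) and (3.2),
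$$P_{t'-s}v=(1+o(1))\,b\,e_\theta(t',\cdot)\quad\text{on }\Lambda.$$
Using (4.2) and Lemma 4.1(a), we obtain, on all of $\mathbb Z^d$,
$$u'\le(1+o(1))w'+F,\qquad w'\le(1+o(1))u'+F,$$
where
$$F:=C\rho^{-2}\big(Me_\theta(t',\cdot)\big)^p+Me_\theta(t',\cdot)\mathbf 1_{\Lambda^c}.$$
By (3.5), (3.1) and (3.2),
$$P_\tau F(x)\le C\rho^{-2}e^{6\ell-\kappa\tau}+Ce^{3\ell-c\ell^2}\to0.$$
Now (4.1) shows that $\Phi_\tau u'(x)-\Phi_\tau w'(x)\to0$. The first term is $\Phi_{t-s}v(x)$. The second is $\Psi_\theta(be_\theta(t,x))$, and $be_\theta(t,x)=(1+o(1))Mn_t(x)$. This proves the claim in the first case.

If $Me_\theta(t,x)>e^{3\ell}$, scale $v$ down until equality holds. Then $\rho Mn_t(x)\to\infty$, so both terms in the statement tend to $1$. By monotonicity, they also do so for the original $v$. ∎

### 4.3. The distance between the process and the flow

The next lemma avoids the exponential loss that an unweighted Gronwall argument would incur. It uses the monotonicity of $ug(u)$ in the way suggested in [2], but in a weighted space.

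**Lemma 4.3.** *Let $\theta\in\Theta$, and let $p\in(1,2]$ be any exponent for which $\kappa:=p\psi(\theta)-\psi(p\theta)>0$. For $t\ge s$, put $V_t:=Z_t-K\Phi_{t-s}\bar Z_s$. Then*
$$\mathbb E\sum_x\Big|\frac{V_t(x)}{e_\theta(t,x)}\Big|^p\le C\kappa^{-1}e^{-\kappa s}.$$
*The same holds for $V_t=Y_t-P_{t-s}Y_s$.*

*Proof.* The coordinate $Z_t(x)$ has drift $\Delta Z_t(x)+Kf(\bar Z_t(x))$. Its jumps have size one, and occur at a rate of at most
$$J_t(x):=C\Big\{Z_t(x)+\sum_ya(y)Z_t(x+y)\Big\}.$$
Since $ug(u)$ is non-decreasing, $\operatorname{sgn}(u-u')\{f(u)-f(u')\}\le r|u-u'|$. Thus (3.6) gives

$$\frac d{dt}\mathbb E|V_t(x)|^p\le p\,\mathbb E\Big[|V_t(x)|^{p-1}(\Delta+r)|V_t|(x)\Big]+2\,\mathbb EJ_t(x).\tag{4.6}$$

Multiply by $e^{p\theta\cdot x}$ and sum over $x$. All sums converge, because $Z\le Y$ and $\Phi\le P$. Hölder's inequality gives
$$\sum_xe^{p\theta\cdot x}|V(x)|^{p-1}|V(x+y)|\le e^{-\theta\cdot y}\sum_xe^{p\theta\cdot x}|V(x)|^p.$$
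Hence $m_t:=\mathbb E\sum_xe^{p\theta\cdot x}|V_t(x)|^p$ satisfies
$$\dot m_t\le p\psi(\theta)m_t+Ce^{t\psi(p\theta)},\qquad m_s=0.$$
Integration proves the claim. The argument also applies when $g_1=g_2=0$. ∎

Let $Q:=\{x:|x|\le L^4\}$. By Doob's inequality for the $W_t(\theta)$ with $\theta$ a signed coordinate vector, whp no individual leaves $Q$ before time $2L^3$. Also $n_t(x)\le e^{-|x|/2}$ for $x\notin Q$ and $t\le2L^3$. Consequently, for any deterministic set $\mathcal T$ of $L^{O(1)}$ times in $[0,2L^3]$,

$$\sum_{t\in\mathcal T}\ \sum_{x:\,n_t(x)\le Ke^{-\ell}}\frac{n_t(x)}K\to0.\tag{4.7}$$

**Lemma 4.4.** *For all $H,\delta>0$, whp*
$$\sup_{t\le L^3}\|\bar Z_t\|\le1+\delta\qquad\text{and}\qquad\sup_{t\le L^3,\ h\le H}\|\bar Z_{t+h}-\Phi_h\bar Z_t\|\le\delta.$$

*Proof.* We have $uf(u)\le C-cu^2$, and $2v\Delta v\le\Delta(v^2)$. Applying the generator to $\bar Z_t(x)^2$ thus shows that $\sup_{t,x}\mathbb E\bar Z_t(x)^2\le C$. Inequality (4.6) with $p=2$ then gives
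$$\mathbb E|\bar Z_{t+h}(x)-\Phi_h\bar Z_t(x)|^2\le C_H/K,\qquad h\le H.$$
The semimartingale decomposition of $\bar Z(x)$ and Doob's inequality give
$$\mathbb E\sup_{h\le h_0}|\bar Z_{t+h}(x)-\bar Z_t(x)|^2\le C(h_0^2+h_0/K).$$

Take a time grid of mesh $h_0=\lceil L\rceil^{-4d-4}$. Use a union bound over the grid and $Q$, and a first moment bound outside $Q$. This proves the second assertion for $t,h$ on the grid. It also shows that the oscillation of $\bar Z$ between grid points tends uniformly to zero in probability.

We may take $H$ to be an integer so large that $\Phi_H2\le1+\delta/3$, with $\delta<1$. On $[0,H]$ we have $\bar Z\le Y/K\to0$. Induction in steps of length $H$ now gives the first assertion. On bounded sets, $\Phi_hv$ is Lipschitz in $(h,v)$ for $h\le H$, so the second assertion extends to all $t$ and $h$. ∎

### 4.4. The density at the front

**Lemma 4.5.** *Let $\theta\in\Theta$ and $t\le L^2/(\log L)^{11}$. Suppose that $x-t\nabla\psi(\theta)$ is bounded and that $|\log(n_t(x)/K)|\le2\ell$. For each $\delta>0$, and for all large $K$ uniformly in $(\theta,t,x)$,*
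$$\mathbb P\Big(\big|1\wedge\bar Z_t(x)-\Psi_\theta\big(W(\theta)n_t(x)/K\big)\big|>\delta\Big)\le e^{-\ell}.$$

*Proof.* Since $n_t\le e^{rt}$, we have $t\ge cL$. By (3.3),

$$t\rho\sim L,\qquad\rho^2t\ge\ell^5,\qquad e_\theta(t,x)\le Ke^{3\ell}.\tag{4.8}$$

Put $s:=\ell^2/\rho^2\le t/\ell^3$, so that $\kappa s\ge c\ell^2$. Let $v$ be the restriction of $\bar Z_s$ to $\{y:|y-s\nabla\psi(\theta)|\le\ell\sqrt s\}$, and define $M$ as in Lemma 4.2. By that lemma, the Lipschitz property of $\Psi_\theta$ and Markov's inequality, it suffices to prove that

$$\mathbb E|\bar Z_t(x)-\Phi_{t-s}v(x)|+e^{2\ell}\,\mathbb E|KM-W(\theta)|\le e^{-c\ell^2}.\tag{4.9}$$

Let $\widetilde W_s:=\sum_yZ_s(y)/e_\theta(s,y)$. Since $\mathbb EZ_s\le n_s$, (3.2) gives
$$0\le\mathbb E(\widetilde W_s-KM)\le Ce^{-c\ell^2}.$$
By (4.1) and (3.1),
$$|\Phi_{t-s}\bar Z_s(x)-\Phi_{t-s}v(x)|\le e^{3\ell}(\widetilde W_s-KM).$$
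Lemma 4.3 bounds $\mathbb E|\bar Z_t(x)-\Phi_{t-s}\bar Z_s(x)|^p$ by $C\rho^{-2}e^{6\ell-\kappa s}$. This deals with the first term in (4.9).

For the second term, in view of Proposition 3.1, it remains to bound $W_s(\theta)-\widetilde W_s\ge0$. Its mean is
$$r\int_0^s\sum_y\frac{\mathbb E[Z_h(y)g(\bar Z_h(y))]}{e_\theta(h,y)}\,dh\ \le\ CK^{1-p}\int_0^se^{\kappa'h}\sum_y\mathbb E\Big(\frac{Y_h(y)}{e_{\theta/p}(h,y)}\Big)^pdh.$$
Apply Lemma 4.3 to $Y$, started at time $0$, with the pair $(\theta/p,p)$. Since $\sum_yq_h^{\theta/p}(y)^p\le1$, the last sum is at most $C\rho^{-2}$. By (3.4), the mean is therefore at most
$$C\rho^{-2}s\exp\{-(p-1)(L-2\rho s)\}.$$
By (4.8), $\rho s\le L/4$ and $(p-1)L\ge c\ell^5$. This proves (4.9). ∎

### 4.5. Proof of parts (a) and (c)

Off $S$, the process $Y$ is bounded and $w=0$, so there is nothing to prove. We work on $S$. Say that $(t,x)$ is *ahead of*, *in* or *behind* the front if $\log(n_t(x)/K)$ is below, in or above $[-2\ell,2\ell]$, respectively.

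*Ahead of the front*, both $\bar Z_t(x)$ and $w_t(x)$ have mean at most $n_t(x)/K$. By (4.7), both tend uniformly to zero in probability.

At all other points, $x\in Q$. Moreover, if $\nabla\psi(\theta)=x/t$, then $n_t(x)\le e_\theta(t,x)=e^{t\rho(\theta)}$. Hence $\theta\in\Theta$ and $\rho(\theta)\ge L/(2t)$. There are $L^{O(1)}$ such points with integer $t\le T$.

*In the front*, the claim follows from Lemma 4.5, a union bound and Lemma 4.4.

*Behind the front*, (4.5) and Lemma 4.1 show that $w_t(x)\to1$ uniformly. Let $t'=t'(x)<t$ be the first time at which $n_{t'}(x)=Ke^\ell$. By (4.5) and Lemmas 4.1 and 4.5, whp

$$\bar Z_{t'(x)}(x)\ge3/4\quad\text{for all the sites }x\text{ concerned}.\tag{4.10}$$

If $\nabla\psi(\theta')=x/t'$, then (3.3) gives
$$Ke^{2\ell}\le n_t(x)\le e^{(t-t')\psi(\theta')}e_{\theta'}(t',x)\le e^{C(t-t')}L^CKe^\ell.$$
Hence $t-t'\ge c\ell$. Fix $\delta<1/4$, and divide $[t',t]$ into steps with lengths in $[H(\delta),2H(\delta)]$. By (4.3) and Lemma 4.4, whp each step that starts with density at least $\delta$ at $x$ ends with density at least $1-2\delta$ there. Thus $1-2\delta\le\bar Z_t(x)\le1+\delta$, and (a) is proved.

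For (c), note that $t_K=O(L)$ by (3.3), and that $n_{t_K+h}(x_K+y)/K\to e_\theta(h,y)$ by (3.2). Lemmas 4.4 and 4.5 give the convergence for each fixed $(h,y)$. Lemma 4.4 also gives asymptotic equicontinuity in $h$. ∎

### 4.6. Proof of part (b)

We use a test function concentrated on a moving strip of width of order $L$, following the idea of [9]. Fix $\theta_*\in\partial\Theta$, and put
$$\sigma^2:=\theta_*^\top\nabla^2\psi(\theta_*)\theta_*,\qquad\varepsilon:=\frac{\sigma^2}{16L^2+1},$$
$$z=z(h,x):=\theta_*\cdot x-(\psi(\theta_*)-\varepsilon)h,\qquad\chi(h,x):=e^z(16L^2-z^2).$$
Since $\theta_*\cdot\nabla\psi(\theta_*)=\psi(\theta_*)$, we have
$$(\partial_h+\Delta+r)\chi=e^z\{\varepsilon(16L^2-z^2-2z)-\sigma^2\}\le0.$$

Let $\tau$ be the first time at which an individual of $Z$ has $z>L$, or an individual leaves $Q$, or $\|\bar Z\|>2$. Up to time $\tau$, the function $\chi$ is negative at occupied sites only where $z<-4L$. The sum of $Z|\chi|$ over those sites is at most $CKL^{4d+2}e^{-4L}\le K^{-2}$.

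Competition contributes $-r\sum_xZg(\bar Z)\chi$ to the drift of $\sum_xZ\chi$. That drift is therefore at most $CK^{-2}$ before $\tau$, and so

$$\mathbb E\sum_xZ_{t\wedge\tau}(x)\,\chi^+(t\wedge\tau,x)\le16L^2+1.\tag{4.11}$$

An individual that has just entered $\{z>L\}$ contributes at least $KL^2$ to this sum. With Lemma 4.4, this gives $\mathbb P(\tau\le t)\to0$. Markov's inequality in (4.11) now shows that $\bar Z_t(x)\to0$ in probability, at any deterministic site with $z(t,x)\ge-L+\ell$.

Choose $\eta\asymp L/t$ such that $t\rho((1-\eta)\theta_*)=L+2\ell$. Let $x$ be a site nearest to $t\nabla\psi((1-\eta)\theta_*)$, and let $\nabla\psi(\theta)=x/t$. Then $t\rho(\theta)=L+2\ell+O(1)$, so $n_t(x)\ge Ke^\ell$. By (4.5) and Lemma 4.1, $w_t(x)\to1$ on $S$. On the other hand,
$$z(t,x)=-t\rho(\theta)+O(t\eta^2)+\varepsilon t\ \ge\ -L-2\ell-C+c(\log L)^3\ \ge\ -L+\ell.$$
Hence $\bar Z_t(x)\to0$. Since $\|\bar Z_t\|\le1+o(1)$ and $\|w_t\|\le1$, part (b) follows. ∎

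## 5. Proof of Theorem 2

### 5.1. Proof of part (a)

Since $\mathbb E(\sum_xY_h(x))^2\le Ce^{2rh}$, we have
$$\mathbb E\sum_x\big(Y_{s_0}(x)-Z_{s_0}(x)\big)\le\frac CK\int_0^{s_0}e^{r(s_0-h)}e^{2rh}dh\le CK^{-1/3}.$$
Thus $Z_{s_0}=Y_{s_0}$ whp, and it is enough to consider $u_t:=\Phi_{t-s_0}\bar Z_{s_0}$. Whp, $u\le1$, and off $S$ both $u$ and $Z$ vanish from time $s_0$ on. By Lemma 4.4 and (4.1), we may restrict attention to $t\in s_0+\mathbb Z_+$.

Ahead of the front, $\mathbb Eu_t(x)\le n_t(x)/K$, and (4.7) applies to both $u$ and $\bar Z$.

In the front, let $\nabla\psi(\theta)=x/t$. Then $\rho\ge L/(2T)\ge\ell/(2\sqrt L)$, so that $\kappa s_0\ge c\ell^2$. Lemma 4.3 and (4.8) give
$$\mathbb E|\bar Z_t(x)-u_t(x)|^p\le e^{-c\ell^2},$$
and a union bound applies.

The same estimate holds at the points $(t'(x),x)$ of Section 4.5, for which $t'(x)>s_0$. By (4.10), whp on $S$ we have $u_{t'(x)}(x)\ge1/2$ at all of them. By (4.3), $u\to1$ uniformly behind the front. The same was shown for $\bar Z$ in Section 4.5, by an argument valid for all real $t$. ∎

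### 5.2. Proof of part (b)

We show that a solution close to $\bar Z$ must have an initial condition whose Laplace transform is comparable to $W/K$ at three points near $\partial\Theta$. This contradicts the Cauchy–Schwarz inequality.

Suppose that $s\le AL$ with $A\geq1$, that $\delta<1/2$, and, shortening the interval if necessary, that $T\le L^2$. Fix $\theta_*\in\partial\Theta$ and a large constant $N$, to be chosen in terms of $A$ and $\delta$. Put
$$\eta_1:=L^{-1/2},\qquad\eta_3:=\eta_1/N,\qquad\eta_2:=(\eta_1+\eta_3)/2,$$
$$\theta_i:=(1-\eta_i)\theta_*,\qquad\rho_i:=\rho(\theta_i),\qquad W_i:=W(\theta_i).$$
In Steps 1 and 2, constants may depend on $N$ and $A$.

A *test point of index $i$* is a point $(t,x)$ in the front, with $t$ an integer and $x$ a site nearest to $t\nabla\psi(\theta_i)$. At such a point, $t\asymp L^{3/2}$, so that $t=o(T)$.

Let $S_K$ be the event that $S$ occurs and that:

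- $\|\bar Z_t\|\le2$ for $t\le T$;
- $\bar Z_t(x)\le\delta/2$ whenever $t\le T$ is an integer and $n_t(x)\le Ke^{-\ell}$;
- $|1\wedge\bar Z_t(x)-\Psi_{\theta_i}(W_in_t(x)/K)|\le\delta/4$ at every test point of index $i$, for $i=1,2,3$;
- $e^{-\ell/4}\rho_i\le W_i\le1$ for each $i$, and $W_2^2\ge(N/5)W_1W_3$.

Then $\mathbb P(S\setminus S_K)\to0$, by Lemmas 4.4 and 4.5, (4.7), (4.5) and (3.7). For the last inequality, note that $\eta_2^2/(\eta_1\eta_3)>N/4$.

Suppose that, at some outcome in $S_K$, a solution $u$ satisfies $\|\bar Z_t-u_t\|\le1-\delta$ on $[s,T]$. Then $u\le3$. Put $v:=u_s$. All estimates below are uniform in $u$. For a site $y$ with $v(y)>0$, write
$$\xi:=-\log v(y),\qquad I(\theta):=\log\frac{Kv(y)}{e_\theta(s,y)}=L-\xi+\theta\cdot y-s\psi(\theta).$$

**Step 1: a bound on the initial condition.** We claim that

$$I(\theta)\le3\ell+\big(\ell^5/\rho(\theta)-\xi\big)^+\qquad\text{if }\rho(\theta)\ge\rho_3/2\text{ and }\xi\le\rho(\theta)T/3.\tag{5.1}$$

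Write $\rho=\rho(\theta)$ and $\xi':=\max(\xi,\ell^5/\rho)$. Choose $\tau$ such that $s+\tau$ is an integer and $\xi'+\ell\le\rho\tau\le\xi'+\ell+r$. Then $\rho^2\tau\ge\ell^5$ and $s+\tau\le T$. Let $x$ be a site nearest to $y+\tau\nabla\psi(\theta)$.

By (3.3), $\rho e^{-\xi'}n_\tau(x-y)\to\infty$. Lemmas 4.1 and 4.2, applied to the initial condition $e^{-\xi'}\mathbf 1_y\le v$ translated to the origin, give $u_{s+\tau}(x)\ge1-\delta/4$. Hence $\bar Z_{s+\tau}(x)>\delta/2$, and so
$$Ke^{-\ell}<n_{s+\tau}(x)\le e_\theta(s+\tau,x)\le Ce_\theta(s,y)\,e^{\xi'+\ell}.$$
Rearranging gives (5.1).

**Step 2: localization.** Let $\Lambda:=\{y:|y-s\nabla\psi(\theta_*)|\le\ell^2\sqrt L\}$. We claim that, at every test point $(t,x)$,

$$v(y)\,n_{t-s}(x-y)\le e^{-\ell}\qquad\text{for all }y\notin\Lambda.\tag{5.2}$$

Let the test point have index $i$. By (3.1), (4.8) and Taylor's formula, for every $\theta\in\Theta$,

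$$\log\{v(y)n_{t-s}(x-y)\}\le I(\theta)+\log\frac{e_\theta(t,x)}K\le I(\theta)+3\ell+C+Ct|\theta-\theta_i|^2.\tag{5.3}$$

For $0<\eta<1$, we also have the identity

$$I((1-\eta)\theta)=(1-\eta)I(\theta)+\eta(L-\xi)-s\{\psi((1-\eta)\theta)-(1-\eta)\psi(\theta)\}.\tag{5.4}$$

The expression in braces lies between $\eta\rho(\theta)$ and $\eta\rho(\theta)+C\eta^2$. There are four cases.

*Case $\xi\le L/2$.* Take $\theta=\theta_i$ in (5.4), with $\eta$ a constant so small that the last term is at most $\eta L/4$ in absolute value. By (5.1), $I((1-\eta)\theta_i)\le C\ell^5$. Hence $I(\theta_i)\le-cL$, and (5.3) gives (5.2).

*Case $L/2<\xi\le2L$.* Since $\rho_iT/L\to\infty$, (5.1) gives $I(\theta)\le3\ell$ throughout a ball of radius $cL^{-1/2}$ about $\theta_i$. Take $\theta$ on its boundary, in the direction of $y-s\nabla\psi(\theta_i)$. Then
$$I(\theta_i)\le3\ell+C-cL^{-1/2}|y-s\nabla\psi(\theta_i)|\le-c\ell^2,$$
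because $y\notin\Lambda$ and $s|\nabla\psi(\theta_i)-\nabla\psi(\theta_*)|\le C\sqrt L$. Again (5.3) gives (5.2).

*Case $2L<\xi\le2rt$.* Put $\eta:=\xi/(C_1t)$, with $C_1$ a large constant, and $\theta':=(1-\eta)\theta_i$. Then $\rho(\theta')\ge\max(\rho_i,c\eta)$. Since $T/t\to\infty$, (5.1) applies and gives $I(\theta')\le3\ell$. By (5.4), $I((1-\eta)\theta')\le3\ell-\eta\xi/2$. Use (5.3) at $(1-\eta)\theta'$. If $C_1$ is large enough, its right hand side is at most
$$7\ell-\eta\xi/2+Ct\eta^2\le7\ell-\eta\xi/4\le7\ell-c\sqrt L.$$

*Case $\xi>2rt$.* Here (5.2) follows from $n_{t-s}\le e^{rt}$.

Sum (5.2) over $y\in Q\setminus\Lambda$, and use $v\le3$ outside $Q$. This gives $P_{t-s}(v\mathbf 1_{\Lambda^c})(x)\to0$. By (4.1) and Lemma 4.2, at test points of index $i$,

$$1\wedge u_t(x)=\Psi_{\theta_i}\big(M_in_t(x)/K\big)+o(1),\qquad M_i:=K\sum_{y\in\Lambda}v(y)e^{\theta_i\cdot y-s\psi(\theta_i)}.\tag{5.5}$$

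**Step 3: the contradiction.** Constants are now independent of $N$. Write $\beta=n_t(x)/K$ at a test point of index $i$. By (5.5) and the definition of $S_K$, for large $K$,

$$|\Psi_{\theta_i}(M_i\beta)-\Psi_{\theta_i}(W_i\beta)|\le1-\delta/2.\tag{5.6}$$

By (3.3), the available values of $\log\beta$ come within a constant distance $C_2$ of every point of $[-\ell,\ell]$.

Choose $b_i$ with $\Psi_{\theta_i}(b_i)=1/2$. By Lemma 4.1, $1/2\le b_i\le C/\rho_i$, and so $|\log(b_i/W_i)|\le\ell/2$. With $C_*:=C_{\delta/5}$, Lemma 4.1(b) gives
$$\Psi_{\theta_i}(b)\le\delta/5\ \text{ for }b\le b_i/C_*,\qquad\Psi_{\theta_i}(b)\ge1-\delta/5\ \text{ for }b\ge C_*b_i.$$
Put $C_3:=C_*^2e^{2C_2}$. If $M_i/W_i$ lay outside $[1/C_3,C_3]$, some test point would place one of $M_i\beta$ and $W_i\beta$ in each of these two ranges. This is impossible by (5.6). Hence $C_3^{-1}\le M_i/W_i\le C_3$ for $i=1,2,3$.

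Finally, $\theta_2=(\theta_1+\theta_3)/2$, so the Cauchy–Schwarz inequality gives
$$M_2^2\le M_1M_3\,e^{s\{\psi(\theta_1)+\psi(\theta_3)-2\psi(\theta_2)\}}\le e^{CA}M_1M_3.$$
It follows that
$$N/5\le\frac{W_2^2}{W_1W_3}\le C_3^4e^{CA}.$$
Choosing $N>5C_3^4e^{CA}$ gives a contradiction for all large $K$. ∎
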